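\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathsf A}
\newcommand{\HH}{\mathcal H}
\newcommand{\rmd}{\,{\rm d}}
\DeclareMathOperator{\wid}{wd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp Stability of Twisting and Instability of Phase Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study non-autonomous incompressible flows on the periodic channel whose velocity is within $\ve$ of a shear flow in $L^p$. For a monotone shear, every connected material region of area large compared with $\ve^{p/(2p+1)}$ is stretched linearly in time, with optimal rate and optimal error exponent. For an arbitrary shear, we find the optimal modulus with which winding speeds persist, for every $p$. These results strengthen the twisting theorem of Drivas, Elgindi and Jeong. We also show that the two $L^2$ estimates in their main theorem are false as stated, and that a $C^1$-small perturbation can suppress phase mixing entirely, which answers a question of Elgindi. Applications are given to the Euler and SQG equations.
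\end{abstract}

\tableofcontents

\section{Introduction}

A shear flow does three things to a drop of dye. It keeps each particle at its own height. It mixes the dye along the streamlines. It also stretches the drop, since the top travels faster than the bottom. If the velocity is perturbed by an arbitrary time-dependent field of size $\ve$, then after a time $1/\ve$ no particle need be near its unperturbed position, and one may ask which of the three effects remain. We show that only the third does.

Let $\T=\R/\mathbb Z$, $M=\T\times[0,1]$ and $u_*=(V(y),0)$, where $z=(x,y)$. All velocity fields $u$ are divergence-free and tangent to $\partial M$, with $u$ and $\nabla u$ continuous in $(z,t)$. We write $\Phi_t=(X_t,Y_t)$ for the flow of $u$, lifted to the cover $\R\times[0,1]$, and $E+k$ for the horizontal translate of a set $E$.

Drivas, Elgindi and Jeong \cite{DEJ} call a flow \emph{twisting} if the image of a fundamental domain in the cover has unbounded diameter. Their main result, \cite[Theorem 1.1]{DEJ}, asserts that if $V$ is strictly monotone and $\|u(t)-u_*\|_{L^2}<\ve$ for all $t$, then
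\begin{equation}\label{DEJ}
\|Y_t-y\|_{L^2}\le C\sqrt\ve\,\log(1+t),\qquad \|X_t-x-tV(Y_t)\|_{L^2}\le C\sqrt\ve\,t .
\end{equation}
A localized version, \cite[Theorem 2.2]{DEJ}, asserts that this diameter and $\|\nabla\Phi_t\|_{L^1}$ grow linearly. (We use the numbering of the arXiv version. The length of $\T$ plays no role.) We will see that both estimates in \eqref{DEJ} fail, as does the lemma on which the localized version is based. The twisting itself is stable, in a much stronger sense than was claimed.

A \emph{region} is a bounded connected open set $D\subset\R\times(0,1)$ that is disjoint from $D+k$ for all integers $k\ne0$. Examples are the fundamental domain $(0,1)^2$ and any lifted disc. Put $D_t=\Phi_t(D)$, and let the \emph{width} $\wid(D)$ be the length of the projection of $D$ to the $x$-axis.

\begin{theorem}\label{main}
Let $V$ be nondecreasing with Lipschitz constant $L$, and set
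\[
\nu(a)=\min_{0\le c\le 1-a}\big(V(c+a)-V(c)\big).
\]
Let $1\le p\le\infty$ and $T,\ve>0$. If a region $D$ satisfies $\frac1T\int_0^T\|u(t)-u_*\|_{L^p(D_t)}\rmd t\le\ve$, then
\begin{equation}\label{mainest}
\wid(D_0)+\wid(D_T)\ \ge\ T\Big(\nu(|D|)-(2L+10)\,\ve^{\frac p{2p+1}}\Big).
\end{equation}
The exponent is $1/2$ when $p=\infty$. The term $\nu(|D|)$ is optimal, and so is the exponent, for every $p$.
\end{theorem}

For $D=(0,1)^2$, this gives twisting at the rate $V(1)-V(0)-C\ve^{1/3}$ under closeness in $L^1$ alone. The main point, however, is that $D$ may be small and of any shape. Near Couette flow, $V(y)=y$, an $L^1$ perturbation of size $\ve$ cannot keep any region of area greater than $12\ve^{1/3}$ from being stretched. Moreover, nothing is assumed about the velocity outside the moving region. Theorem \ref{local} below treats arbitrary profiles $V$, under a hypothesis on a fixed band.

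The next theorem shows that the other two effects of shear do not survive.

\begin{theorem}\label{neg}
Let $V(y)=y$. There is $c>0$ such that the following hold for all small $\ve>0$.
\begin{enumerate}
\item[(i)] There is a smooth $u$ with $\sup_t\|u-u_*\|_{L^\infty}\le\ve$ such that, for $4\le t\le1/\ve$,
\[
\|Y_t-y\|_{L^1}\ge c\,\ve t,\qquad \|X_t-x-tY_t\|_{L^1}\ge c\,\ve t^2 .
\]
\item[(ii)] For each $k$ there is a smooth $u$ with $\sup_t\|u-u_*\|_{C^k}\le\ve$ such that $\|Y_t-y\|_{L^2}\ge c$ at some time $t\le C_k\ve^{-2}$.
\item[(iii)] There is a $u$ with $\sup_t\|u-u_*\|_{C^1}\le\ve$ such that, for every $\theta_0\in L^2(M)$, the solution of $\partial_t\theta+u\cdot\nabla\theta=0$ has precompact orbit in $L^2(M)$.
\end{enumerate}
\end{theorem}

At $t=1/\ve$, part (i) contradicts both estimates in \eqref{DEJ}, and it would do so with $\sqrt\ve$ replaced by any positive power of $\ve$. In the survey \cite{E}, Elgindi asks whether closeness in $H^1$ removes the logarithm from \eqref{DEJ}. By (ii), no Sobolev norm gives even the logarithmic bound. He also asks \cite[Question 4.8]{E} whether all $L^2$ solutions can have compact orbits when $u$ is $H^1$-close to Couette flow, with the hope that they cannot. By (iii), they can.

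\begin{remark}[On braids and spectral invariants]
To prove Theorem \ref{main}, we sample finitely many particles from $D$ and follow whichever is highest. Averaging a braid invariant over sampled particles is an idea of Gambaudo and Ghys \cite{GG}. Our invariant uses the Nielsen--Thurston ordering of geodesic arcs \cite{SW}, and is a relative of the fractional Dehn twist coefficient. The highest particle plays the part that the boundary plays in the work of Nadirashvili \cite{N}. The local theorem rests on Lemma \ref{flux}, which is a finite-time form of known estimates in symplectic topology. Its proof uses the generating functions of Chaperon and Viterbo \cite{Ch,Vit}. Polterovich \cite{P} and Vichery \cite{Vic} obtained related results on rotation vectors of invariant measures.
\end{remark}

\subsection{Consequences for ideal fluids}

Theorem \ref{main} forces a transported scalar to filament as soon as it has one local extremum occupying enough area. In Section \ref{fluids} we deduce the following.

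\medskip\noindent\textbf{Results on inviscid fluids} (informal statement). {\it Near a stable monotone shear, every Euler solution whose vorticity has such a bump satisfies $\|\nabla\omega(t)\|_{L^1}\ge ct$ for large $t$. At distance $\delta$ from Couette flow, a bump of area $C\sqrt\delta$ suffices. The same growth holds for the SQG equation near $\sin y$, unless the solution blows up.}

\medskip\noindent The corresponding arguments in \cite{DEJ} use level curves that enclose almost the whole channel. We do not revisit the other applications given there.

\section{Twisting, Diffusion and Mixing in Hamiltonian Flows}

We write $u=(\partial_yH,-\partial_xH)$ with $H$ defined on $M$. The horizontal displacement $\Delta_t=X_t-x$ is also a function on $M$.

\subsection{The local theorem}

For small $\ve>0$ set
\[
\mu_p(\ve)=\begin{cases}\ve^{p/(p+2)},&1\le p<2,\\ \ve^{1/2}|\log\ve|^{1/4},&p=2,\\ \ve^{1/2},&2<p\le\infty.\end{cases}
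\]

\begin{theorem}[Sharp Local Stability of Twisting]\label{local}
Let $I\subset[0,1]$ be a closed interval of positive length, $\A=\T\times I$, and $V$ any Lipschitz function on $I$. There are $\ve_0,C>0$, depending only on $I,V,p$, such that the following holds. If $T>0$ and
\[
\frac1T\int_0^T\|u(t)-u_*\|_{L^p(\A)}\rmd t\le\ve\le\ve_0,
\]
then:
\begin{enumerate}
\item[(i)] for every $y_0\in I$ there is $z=(x,y)\in\A$ with $|y-y_0|+|\Delta_T(z)/T-V(y_0)|\le C\mu_p(\ve)$;
\item[(ii)] if $V$ is not constant, then $\|\nabla\Delta_T\|_{L^1(\A)}\ge T/C$.
\end{enumerate}
The modulus $\mu_p$ is optimal for every $p$.
\end{theorem}

Part (i) substitutes for the second estimate in \eqref{DEJ}. The winding speed is correct for some particle near each height, although it need not be for typical particles. Unlike \cite[Theorem 2.2]{DEJ}, part (ii) requires no uniform bound on $u$, and it locates the growth in $\A$.

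\subsection{Proof of the stretching theorem}

Fix distinct points $z_1,\dots,z_n$ in a region $D$, with $n\ge2$, and put $Z_i(t)=\Phi_t(z_i)$. We say that particle $i$ is \emph{free} at time $t$ if the open vertical ray from $Z_i(t)$ to the top edge contains no point $Z_j(t)+k$ with $k\in\mathbb Z$. The key lemma says that free particles, running in relay, carry a point of the projection of $D_t$. Each change of runner costs at most one period.

\begin{lemma}[Relay lemma]\label{relay}
Let $0=t_0<\dots<t_m=T$, and suppose that particle $i_l$ is free throughout $[t_l,t_{l+1}]$. Let $N$ be the number of $l$ with $i_l\ne i_{l-1}$. Then there are $\xi_0,\xi_T$ in the horizontal projections of $D_0,D_T$ such that
\[
\Big|\xi_T-\xi_0-\sum_{l=0}^{m-1}\int_{t_l}^{t_{l+1}}u_1(Z_{i_l}(t),t)\rmd t\Big|\le N .
\]
\end{lemma}

\begin{proof}
Remove the projections of the $z_i$ from $\T\times(0,1)$. The result is a sphere with $n+2$ punctures, and we give it a complete hyperbolic metric of finite area. Lift the metric to the punctured strip. An arc $\gamma$ joining two different punctures, or a puncture to the top edge, is properly homotopic to a unique geodesic $\gamma^*$. We use the standard fact that
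\begin{equation}\label{cross}
\text{if $\gamma_1^*$ and $\gamma_2^*$ cross, then $\gamma_1$ and $\gamma_2$ intersect.}
\end{equation}
Indeed, crossing geodesics have lifts to the hyperbolic plane with linked endpoints, and the arcs have lifts with the same endpoints.

Join each $z_i$ to $z_{i+1}$ by an arc in $D$ that avoids the punctures. Let $\sigma^*$ be the union of the corresponding geodesics and the points $z_i$. This set is compact and path connected. Since the translates of $D$ are disjoint, \eqref{cross} shows that the sets $\sigma^*+k$ are pairwise disjoint.

Let $\rho$ be the ray above a translate of a particle that is free at time $t$, and put $r=\Phi_t^{-1}(\rho)$. Follow $r^*$ down from the top until it first meets one of the sets $\sigma^*+k$. This happens at its endpoint at the latest. We call $k$ the \emph{label} of $\rho$. Translating $\rho$ by $1$ raises the label by $1$, so exactly one translate has label $0$. While the particle stays free, $r$ moves by a proper homotopy, so the label does not change. We claim two further properties.

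(a) \emph{A ray with label $0$ meets $D_t$ or ends in it.} Either $r^*$ ends at some $z_i$, or it crosses a geodesic of $\sigma^*$. In the second case, $r$ meets $D$ by \eqref{cross}.

(b) \emph{If $\rho,\rho'$ have label $0$ and belong to different particles that are free at time $t$, their abscissas differ by less than $1$.} Freeness makes the abscissas distinct modulo $1$. If the claim fails, we may therefore assume that $\rho,\rho+1,\rho',\rho'+1$ are disjoint and ordered from left to right. Their preimages reach the top edge in the same order. Their geodesic representatives also enter the top cusp in this order. To see this, place the cusp at $\infty$ in the upper half-plane. The four arcs lift to disjoint arcs from $\infty$ to four real points, which are ordered as the arcs are, and the geodesics are the vertical lines over these points.

Let $\Gamma$ be the path that descends $r^*$ until it first meets $\sigma^*$, runs within $\sigma^*$ to the first meeting point of $r'^*$, and ascends $r'^*$. The ends of $\Gamma$ and $\Gamma+1$ interlace at the top of the strip, so these two paths intersect. On the other hand, the four geodesic rays are disjoint by \eqref{cross}, the sets $\sigma^*$ and $\sigma^*+1$ are disjoint, and each initial segment meets only its own translate of $\sigma^*$. This contradiction proves (b).

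For $t\in[t_l,t_{l+1}]$, let $\xi(t)$ be the abscissa of the ray with label $0$ belonging to particle $i_l$. Then $\dot\xi=u_1(Z_{i_l},t)$ on this interval. By (b), $\xi$ jumps by less than $1$ at each change of runner. By (a), $\xi(0)$ and $\xi(T)$ lie in the required projections.
\end{proof}

\begin{proof}[Proof of \eqref{mainest}]
Put $a=|D|\le1$ and $w=u-u_*$. Choose $z_1,\dots,z_n$ independently and uniformly in $D$, and put $t_l=lT/m$. Almost surely, for all $m$ and $l$, there are a unique highest particle $Z^+$ and a unique lowest particle $Z^-$ at time $t_l$. Let $N_m$ count the changes in these two particles between consecutive times $t_l$, and set
\[
R_m=\frac Tm\sum_{l<m}\big[u_1(Z^+(t_l),t_l)-u_1(Z^-(t_l),t_l)\big].
\]
For a fixed sample, the particles stay a positive distance apart in $M$ during $[0,T]$. Hence, for large $m$, the particle that is highest at $t_l$ is free throughout $[t_l,t_{l+1}]$. Apply Lemma \ref{relay} to the highest particles, apply its reflection in $y$ to the lowest, and subtract. This gives $\wid(D_0)+\wid(D_T)\ge\limsup_m(R_m-N_m)$. Since $R_m-N_m$ is uniformly bounded above, Fatou's lemma yields
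\begin{equation}\label{fatou}
\wid(D_0)+\wid(D_T)\ge\limsup_{m\to\infty}\E(R_m-N_m).
\end{equation}

Fix $t$. By incompressibility, each particle $Z$ is uniformly distributed in $D_t$. Let $F$ be the distribution function of its height $Y$. Since $D_t$ projects injectively to $M$, the function $F$ is $1/a$-Lipschitz. In particular $F(Y)$ is uniform on $[0,1]$. H\"older's inequality then gives, for $j\ge1$,
\begin{equation}\label{holder}
j\,\E\big[|w(Z,t)|F(Y)^{j-1}\big]\le(j/a)^{1/p}\|w(t)\|_{L^p(D_t)} .
\end{equation}

\emph{The shear.} The range $Q=F(Y^+)-F(Y^-)$ satisfies $Y^+-Y^-\ge aQ$ and $\E(1-Q)=2/(n+1)$. Therefore
\[
\E\big[V(Y^+)-V(Y^-)\big]\ge\E\,\nu(aQ)\ge\nu(a)-\frac{2La}{n+1}.
\]

\emph{The horizontal error.} By \eqref{holder} with $j=n$, and by its reflection,
\[
\E|w(Z^\pm,t)|\le(n/a)^{1/p}\|w(t)\|_{L^p(D_t)}.
\]

\emph{Changes of runner.} Let $\tau=T/m$. Write $Y_i$ for the height of particle $i$ at time $t$, and $d_i$ for the absolute change of this height between $t$ and $t+\tau$. Suppose that $i$ is highest at $t$ and $j\ne i$ is highest at $t+\tau$. Then $0<Y_i-Y_j\le2\max(d_i,d_j)$, and the other $n-2$ particles lie below $Y_i$ at time $t$. Condition on $z_i$ for the event involving $d_i$, and on $z_j$ for the event involving $d_j$. The probability is at most
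\[
\frac2a\E\big[d_iF(Y_i)^{n-2}\big]+\frac2a\E\big[d_jF(Y_j+2d_j)^{n-2}\big]
=\frac{4\tau}a\E\big[|w_2(Z,t)|F(Y)^{n-2}\big]+o(\tau),
\]
uniformly in $t$. Sum over the $n(n-1)$ pairs and use \eqref{holder} with exponent $n-2$. The highest particle changes with probability at most $4\tau(n/a)^{1+1/p}\|w(t)\|_{L^p(D_t)}+o(\tau)$, and the same is true of the lowest.

Insert these three bounds in \eqref{fatou}. Since $n/a\ge1$, we obtain
\[
\frac{\wid(D_0)+\wid(D_T)}T\ge\nu(a)-\frac{2La}{n+1}-10\,(n/a)^{1+1/p}\ve .
\]
Let $\eta=\ve^{p/(2p+1)}$. If $a\ge2\eta$, the choice $n=\lfloor a/\eta\rfloor$ gives \eqref{mainest}. If $a<2\eta$, then $\nu(a)\le2L\eta$ and there is nothing to prove.
\end{proof}

\subsection{Proof of the local theorem}

Set $m^+(c)=\max_x\Delta_T(x,c)$ and $m^-(c)=\min_x\Delta_T(x,c)$.

\begin{lemma}\label{flux}
For every velocity field and all $0\le c_1<c_2\le1$,
\begin{align*}
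\int_{c_1}^{c_2}m^+(c)\rmd c&\ge\int_0^T\Big[\min_xH(x,c_2,t)-\max_xH(x,c_1,t)\Big]\rmd t,\\
\int_{c_1}^{c_2}m^-(c)\rmd c&\le\int_0^T\Big[\max_xH(x,c_2,t)-\min_xH(x,c_1,t)\Big]\rmd t .
\end{align*}
\end{lemma}

\begin{proof}
The second inequality follows from the first, applied to $-H(-x,y,t)$. Extend $H$ to a function on $\T\times\R$ that is $C^2$ and compactly supported in space. Put $\tau=T/N$ and $H_k=H(\cdot,k\tau)$. For $v=(x_0,\xi,\zeta)\in\T\times\R^{N-1}\times\R^{N-1}$ define
\[
F_c(v)=\tau\sum_{k=1}^NH_k(x_{k-1},y_k)-\xi\cdot\zeta ,
\]
where $x_k=x_0+\xi_1+\dots+\xi_k$ and $y_k=c+\zeta_k$ for $1\le k<N$, and $y_0=y_N=c$. At a critical point of $F_c$,
\[
x_k-x_{k-1}=\tau\partial_yH_k(x_{k-1},y_k),\qquad y_k-y_{k-1}=-\tau\partial_xH_k(x_{k-1},y_k)\qquad(1\le k\le N),
\]
where the first equation for $k=N$ defines $x_N$. Moreover $\partial_cF_c=x_N-x_0$ there. These equations are a consistent one-step scheme for the trajectory from $(x_0,c)$, and they converge uniformly as $N\to\infty$. Given $\delta>0$, we may thus fix $N$ so large that
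\[
\partial_cF_c<b(c):=m^+(c)+\delta\quad\text{at all critical points, for all }c\in[c_1,c_2].
\]

The function $\partial_cF_c$ is bounded, and $|\nabla F_c|\to\infty$ as $|(\xi,\zeta)|\to\infty$. So $|\nabla F_c|$ has a positive lower bound on the closed set $\{\partial_cF_c\ge b(c)\}$. For $K$ large, every solution of $v'(c)=-K\nabla F_c/(1+|\nabla F_c|)$ therefore satisfies
\[
\frac{\rm d}{{\rm d}c}F_c(v(c))=\partial_cF_c-\frac{K|\nabla F_c|^2}{1+|\nabla F_c|}\le b(c).
\]
Start at $v(c_1)=(0,\xi,0)$, where $F_{c_1}\le\tau\sum_k\max_xH_k(x,c_1)$, and write $v(c_2)=(x_0',\xi',\zeta')$. For $\lambda>0$, the continuous map $\xi\mapsto\xi'+\zeta'/\lambda$ differs from the identity by a bounded map. By Brouwer's theorem it has a zero. For this choice of $\xi$,
\[
F_{c_2}(v(c_2))\ge\tau\sum_k\min_xH_k(x,c_2)-C_N|\zeta'|+\frac{|\zeta'|^2}\lambda\ge\tau\sum_k\min_xH_k(x,c_2)-\frac{C_N^2\lambda}4 .
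\]
Integrate the differential inequality from $c_1$ to $c_2$. Then let $\lambda\to0$, $N\to\infty$ and $\delta\to0$, in that order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}, (i) and (ii)]
Let $H_*'=V$ and $g=H-H_*$. By adding a function of time to $H$, we arrange that $g$ has mean zero on $\A$. Note that $|\nabla g|=|u-u_*|$. Put
\[
G(c,t)=\max_x|g(x,c,t)|,\qquad e(c)=\frac1T\int_0^TG(c,t)\rmd t .
\]
Let $J\subset I$ be an interval of length $3\eta$. Choose $c_1$ in its first third such that $e(c_1)+e(c_1+2\eta)\le\eta^{-1}\int_Je$. Write $\langle\cdot\rangle_J$ for the average over $[c_1,c_1+2\eta]$. Lemma \ref{flux} gives
\begin{equation}\label{avg}
\frac{\langle m^+\rangle_J}T\ge\langle V\rangle_J-\frac1{2\eta^2}\int_Je,\qquad
\frac{\langle m^-\rangle_J}T\le\langle V\rangle_J+\frac1{2\eta^2}\int_Je .
\end{equation}

We next bound $e$. For $q\ge1$ we have $G^q\le\int_\T\big(|g|^q+q|g|^{q-1}|\partial_xg|\big)\rmd x$. If $p<2$, take $q=p/(2-p)$. The H\"older and Sobolev inequalities then give $\|G\|_{L^q(I)}\le C\|\nabla g\|_{L^p}$. If $p=2$, the bound $\|g\|_{L^r}\le C\sqrt r\,\|\nabla g\|_{L^2}$ gives $\|G\|_{L^q(I)}\le C\sqrt q\,\|\nabla g\|_{L^2}$ for $q\ge2$, and we take $q=|\log\eta|$. If $p>2$, then $\|G\|_{L^\infty}\le C\|\nabla g\|_{L^p}$. For small $\eta$, H\"older's inequality on $J$ now yields
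\begin{equation}\label{trace}
\frac1{\eta^2}\int_Je\le C\ve\begin{cases}\eta^{-2/p},&p<2,\\ \eta^{-1}|\log\eta|^{1/2},&p=2,\\ \eta^{-1},&p>2.\end{cases}
\end{equation}

For (i), take $\eta=\mu_p(\ve)$ and $J\ni y_0$. The right side of \eqref{trace} is then at most $C\eta$. By \eqref{avg} and the intermediate value theorem, $\Delta_T/T$ takes a value within $C\eta$ of $V(y_0)$ on $\T\times J$.

For (ii), fix disjoint intervals $J_1,J_2\subset I$ of a small length $3\eta$, independent of $\ve$, such that $\gamma=\min_{J_1}V-\max_{J_2}V>0$. Let $\bar\Delta(c)$ be the mean of $\Delta_T(\cdot,c)$. We have $|m^\pm(c)-\bar\Delta(c)|\le\int_\T|\partial_x\Delta_T(x,c)|\rmd x$, and the oscillation of $\bar\Delta$ on $I$ is at most $\|\partial_y\Delta_T\|_{L^1(\A)}$. Hence
\begin{equation}\label{grad}
\Big(1+\frac1{2\eta}\Big)\|\nabla\Delta_T\|_{L^1(\A)}\ge\langle m^+\rangle_{J_1}-\langle m^-\rangle_{J_2}\ge T\Big(\gamma-\frac1{2\eta^2}\int_{J_1\cup J_2}e\Big).
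\end{equation}
By \eqref{trace}, the last expression is at least $\gamma T/2$ when $\ve_0$ is small.
\end{proof}

\subsection{Optimality}

The unperturbed flow of a rectangle $(0,1)\times(c,c+a)$ shows that $\nu(a)$ cannot be increased. For the error terms we use Kelvin's cat's eye. Let $V(y)=y$, let $h>0$ be small, and put $y_h=\frac12-h$. In the moving coordinates $\xi=x-y_ht$, $s=y-y_h$, consider the autonomous Hamiltonian
\[
\HH=k(s)+h^2\beta(\xi,s).
\]
Here $0\le\beta\le1$ is smooth and periodic in $\xi$, equals $1$ on the disc $B_{2h}$ about the origin, and is supported, modulo the period, in $B_{1/4}$.

\emph{Theorem \ref{main}.} Take $k=s^2/2$ and $\beta$ independent of $h$. On the lines $\xi\in\mathbb Z$ we have $\HH\ge h^2$. So the component $D$ of $\{\HH<h^2/2\}$ containing $(\frac12,0)$ is a region, and $\wid(D_t)\le1$ for all time. It contains $(\frac14,\frac34)\times(-h,h)$ and lies in $\{|s|<h\}$. Thus $|D|\ge h$, while the hypothesis holds with $\ve=Ch^{2+1/p}$. Letting $T\to\infty$, we see that the error in \eqref{mainest} cannot be $o(\ve^{p/(2p+1)})$.

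\emph{Theorem \ref{local}.} Take $I=[0,\frac12]$. Let $k$ be smooth, equal to $s^2/2$ for $s\le h$, nondecreasing for $s\ge0$, and equal to $h^2$ for $s\ge2h$. Again $\HH\ge h^2$ on $\xi\in\mathbb Z$. Near $\xi=\frac12$ the flow is the shear $k'(s)$, and $k(s)\ge h^2$ implies $k'(s)\le0$. Therefore no particle travels from $\xi=0$ to $\xi=1$. It follows that $\Delta_T\le(\frac12-h)T+2$ everywhere, although $V(\frac12)=\frac12$. The hypothesis holds with $\ve=h^2\|\nabla\beta\|_{L^p}$. We can arrange that
\[
\|\nabla\beta\|_{L^p}\lesssim h^{2/p-1}\quad(p<2),\qquad |\log h|^{-1/2}\quad(p=2),\qquad 1\quad(p>2),
\]
using a cutoff at scale $h$, a logarithmic cutoff and a fixed cutoff, respectively. In each case $h\gtrsim\mu_p(\ve)$. This completes the proofs of Theorems \ref{main} and \ref{local}.

\begin{remark}
Suppose that in Theorem \ref{main} one assumes closeness on all of $M$. The first example, with the last choices of $\beta$, shows that near Couette flow the critical area lies between $c\mu_p(\ve)$ and $C\ve^{p/(2p+1)}$. These agree for $p=1$ and $p=\infty$. We do not determine the critical area for other $p$ under this stronger hypothesis.
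\end{remark}

\subsection{The true speed of Arnold diffusion}

Let $V(y)=y$ and $\sup_t\|u-u_*\|_{L^p}\le\ve$. Integration along trajectories gives
\[
\|Y_t-y\|_{L^p}\le\ve t,\qquad\|X_t-x-tY_t\|_{L^p}\le\ve(t+t^2/2).
\]
Theorem \ref{neg}(i) says that these elementary bounds are sharp for $4\le t\le1/\ve$.

\begin{proof}[Proof of Theorem \ref{neg}(i)]
We lift an array of small discs rigidly. Let $r=1/(4m)$ with $m$ a large integer. For $i\in\mathbb Z/m\mathbb Z$ and $b\in4r\mathbb Z\cap[\frac14,\frac12]$, consider the moving centres
\[
P_{i,b}(t)=(\alpha_{i,b}(t),\,b+rt),\qquad \alpha_{i,b}(t)=4ri+bt+rt^2/2,\qquad 0\le t\le\frac1{4r}.
\]
The open discs of radius $2r$ about them are disjoint and stay away from $\partial M$. Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$, and set
\[
H=\frac{y^2}2-\sum_{i,b}\chi\Big(\frac{z-P_{i,b}}r\Big)\Big[\frac{(y-b-rt)^2}2+r(x-\alpha_{i,b})\Big].
\]
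Switch the sum off smoothly outside the given time interval. Then $|u-u_*|\le C_0r$, with an absolute constant $C_0\ge4$. On the disc of radius $r$ about $P_{i,b}$ we have $u=(b+rt,r)=\dot P_{i,b}$, so this disc is translated rigidly. The total area of these discs is bounded below independently of $r$. A particle starting in one of them satisfies
\[
Y_t-y=rt,\qquad X_t-x-tY_t=-rt^2/2-t(y-b),\qquad|y-b|\le r .
\]
It remains to choose $r$ between $\ve/(2C_0)$ and $\ve/C_0$.
\end{proof}

Below, $S_t(x,y)=(x+ty,y)$ denotes the Couette flow.

\begin{proof}[Proof of Theorem \ref{neg}(ii)]
This is the classical diffusion produced by kicks with random phases \cite{Chi}. Fix a nonzero $\chi\in C_c^\infty(0,1)$, and let $K_\phi^s$ be the flow of $G_\phi=\frac\delta{2\pi}\chi(y)\cos2\pi(x-\phi)$. Let $b$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. For $t\in[n,n+1]$, $n\ge0$, put
\[
\Phi_t=S_{t-n}\circ K_{\phi_n}^{b(t-n)}\circ\Phi_n .
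\]
The Hamiltonian is $y^2/2+b'(t-n)G_{\phi_n}\circ S_{n-t}$, so $\|u-u_*\|_{C^k}\le C_k\delta$. Also
\[
Y_{n+1}=Y_n+\delta\chi(Y_n)\sin2\pi(X_n-\phi_n)+O(\delta^2).
\]
Let $m_n=\|Y_n-y\|_{L^2}^2$. Averaging over $\phi_n\in\T$ and using incompressibility, we find a choice of $\phi_n$ with
\[
m_{n+1}-m_n\ge\delta^2\big(\tfrac12\|\chi\|_{L^2}^2-C\sqrt{m_n}-C\delta\big).
\]
Hence $m_n$ reaches a fixed positive constant within $C\delta^{-2}$ steps.
\end{proof}

\begin{remark}
The proof of \cite[Lemma 2.7]{DEJ} bounds an alternating sum of values of the stream function by its variation over one period. The points in that sum may, however, be spread over many periods of the cover. The resulting \cite[Corollary 2.8]{DEJ} says in particular that $\int_M(\partial_xg)(\varphi)\,\varphi_1\rmd z$ is bounded independently of the lifted area-preserving map $\varphi$. For $\varphi=K\circ S_t$, this integral equals $t\int_M(\partial_xg)\,(K^{-1})_2\rmd z+O(1)$. It is unbounded for $g=\partial_x(K^{-1})_2$ whenever $K$ does not preserve horizontal circles.
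\end{remark}

\subsection{Suppression of phase mixing}

We prove Theorem \ref{neg}(iii) by filling almost all of $M$ with elliptic islands. They are inserted successively, in the spirit of \cite{AK}. The construction is possible because trapping a fraction $\delta$ of the fluid costs only $\delta^2$ in $C^1$. In this subsection $\Phi_t$ is regarded as a map of $M$.

Call an open set $O\subset M$ \emph{rigid} if $\nabla\Phi_t$ is bounded on $O$ uniformly in $t\in\R$. A \emph{cell} is a set $g_0(\T\times J)$, with $J$ a compact interval, on which
\[
\Phi_t(g_0(x,y))=g_t(x+tW(y),y).
\]
Here $W$ is smooth, and $g_t:\T\times J\to M$ is a smooth family of area- and orientation-preserving embeddings whose spatial derivatives of each order are bounded uniformly in $t$. The \emph{weight} of the cell is the continuous function
\[
\Lambda(y)=|W'(y)|\sup_{x,t}|\partial_xg_t(x,y)|^2,
\]
which we also regard as a function on $g_0(\T\times J)$. A smooth flow is \emph{tame} if $M$ is, up to a null set, a countable union of cells and rigid sets with disjoint interiors. Couette flow is tame, with a single cell.

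\begin{lemma}\label{island}
There is an absolute constant $C$ such that the following holds for small $\delta>0$. Consider a band $|y-y_0|\le\ell$ in a cell, and put $s=(y-y_0)/\ell$. There is a smooth perturbation of the velocity, supported in the moving band and of $C^1$ norm at most $C\delta^2\Lambda(y_0)+o(1)$, after which:
\begin{enumerate}
\item[(a)] up to a null set, the band is a countable union of cells and a rigid set with disjoint interiors, and the rigid set has relative area $\pi\delta/32$;
\item[(b)] where $2\delta\le|s|\le1-\delta$, the new weight is at most $(1+C\delta^2/s^2)\Lambda(y_0)+o(1)$.
\end{enumerate}
Here $o(1)\to0$ as $\ell\to0$, uniformly in $y_0$, for a fixed cell and fixed $\delta$.
\end{lemma}

\begin{proof}
Let $H_*'=W$, and let $G(x,y,t)$ be supported in the band. Adding $G\circ g_t^{-1}$ to the Hamiltonian changes the flow on the cell to $g_t\circ\Psi_t\circ g_0^{-1}$, where $\Psi_t$ is the flow of $H_*+G$. All other trajectories are unchanged.

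Fix a smooth $U:\T\to[0,1]$ that equals $\xi^2/2$ for $|\xi|\le\frac14$ and has only one other critical point. Fix a cutoff $0\le\chi\le1$ that equals $1$ for $|s|\le\frac12$ and is supported in $|s|\le\frac34$. Let $\chi_1\in C_c^\infty(-1,1)$ equal $1$ for $|s|\le1-\delta$. Put $\lambda=W'(y_0)$ and $\xi=x-tW(y_0)$, and let $R$ be the remainder in the quadratic Taylor expansion of $H_*$ at $y_0$. We take
\[
G=\lambda\ell^2\delta^2U(\xi)\chi(s)-R(y)\chi_1(s).
\]
Then $\partial_y^2G=\lambda\delta^2U\chi''+O(\ell)$, and all other spatial derivatives of $G$ of order at most two are $O(\ell)$. Since $g_t$ preserves area, the gradient of $y\circ g_t^{-1}$ has length $|\partial_xg_t|$. The bound on the perturbation follows.

The layers $1-\delta\le|s|\le1$ still carry shear flows, so they are cells. On $|s|\le1-\delta$, in the moving frame, the Hamiltonian is $\lambda\ell^2\HH$ with
\[
\HH=s^2/2+\delta^2U(\xi)\chi(s).
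\]
On the ellipse $s^2+\delta^2\xi^2<\delta^2/16$ the flow is linear and periodic. This gives the rigid set. Since $\partial_s\HH=s(1+O(\delta^2))$, the function $\HH$ has just two critical points. Apart from a separatrix, the rest of the band is therefore a countable union of compact annuli of regular closed level curves. Each has area-preserving action-angle coordinates $A(\vartheta,\iota)$, where $\vartheta\in\T$ is the angle and $\iota$ is the action. Composing $A$ with the translation by $tW(y_0)$ and then with $g_t$ makes the annulus a cell. This proves (a).

For (b), consider the level curve $\HH=E$ through a point with $2\delta\le|s_0|\le1-\delta$. On it $|s^2-s_0^2|\le2\delta^2$. So it is a graph over $\xi$, and along it
\[
\frac{\max(\partial_s\HH)^2}{\min(\partial_s\HH)^2}\le1+\frac{C\delta^2}{s_0^2}.
\]
Let $P(E)=\int_\T|\partial_s\HH|^{-1}\rmd\xi$, the integral being taken along the curve. The new frequency is $\pm\lambda\ell/P$, and $|{\rm d}\iota/{\rm d}E|=\ell P$. The new profile therefore has slope of modulus $|\lambda P'|/P^3$. Also $\partial_\vartheta A=\pm P\,(\partial_s\HH,O(\ell))$. Thus the new weight is at most
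\[
\Lambda(y_0)\frac{|P'|}P\max(\partial_s\HH)^2+o(1).
\]
Finally,
\[
|P'|\le\int_\T\frac{|\partial_s^2\HH|}{|\partial_s\HH|^{3}}\rmd\xi\le\frac{(1+C\delta^2)P}{\min(\partial_s\HH)^2},
\]
and (b) follows.
\end{proof}

\begin{lemma}\label{fraction}
There is an absolute constant $c_1>0$ with the following property. Let a tame flow have cells of total area $m$, and let $\eta>0$. A smooth perturbation supported in the moving cells, of $C^1$ norm at most $\eta$ at all times, gives a tame flow whose cells have total area at most $(1-c_1)m$.
\end{lemma}

\begin{proof}
Assume $m>0$. Choose $\Lambda_0>0$ such that $\Lambda\le\Lambda_0$ on a set of area at least $m/2$. Consider
\[
\mathcal P=\int_{\rm cells}(2-\Lambda/\Lambda_0)_+\rmd z ,
\]
which is initially at least $m/2$. One \emph{step} consists of the following. The set $\{\Lambda<2\Lambda_0\}$ has area at least $\mathcal P/2$. Cover at least half of it by finitely many very thin disjoint bands contained in it, and apply Lemma \ref{island} to each band.

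The supports are disjoint, so a step costs at most $C\delta^2\Lambda_0$ in $C^1$. It creates rigid sets of area at least $c\delta\mathcal P$. On a band, the integrand of $\mathcal P$ drops by at most $C\delta^2/s^2+o(1)$ where (b) applies. On the remaining fraction $3\delta$ of the band, it drops by at most $2$. Integrating in $s$, we see that a step lowers $\mathcal P$ by at most $C_1\delta m$, with $C_1$ absolute.

Perform $N=\lfloor1/(4C_1\delta)\rfloor$ steps. Throughout, $\mathcal P\ge m/4$. So the new rigid area is at least $Nc\delta m/4\ge c_1m$. The total cost is at most $C\delta\Lambda_0$, which is less than $\eta$ for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}(iii)]
Starting from Couette flow, apply Lemma \ref{fraction} with $\eta=2^{-j}\ve$ for $j=1,2,\dots$. The velocities converge in $C^1(M)$, uniformly in time, to a field $u$ within $\ve$ of $u_*$. Once a rigid set is created, the velocity on its moving image is never changed. Hence the flow of $u$ has rigid sets covering almost all of $M$.

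If $\theta_0$ is smooth and compactly supported in one of these sets, then $\theta_0\circ\Phi_t^{-1}$ is bounded in $C^1$, so its orbit is precompact in $L^2$. Such functions span a dense subspace. The evolution is linear and isometric, so the data with precompact orbits form a closed subspace of $L^2$. This subspace is therefore all of $L^2$.
\end{proof}

We do not know whether (iii) holds with $C^1$ replaced by $C^k$ for $k\ge2$.

\subsection{Other domains}

\subsubsection*{Annular domains}
Let $H_*$ be a smooth Hamiltonian on a smooth annular domain, with two regular non-contractible closed streamlines of different periods. Normalize the area to $1$. By Moser's argument \cite{Mo}, action-angle coordinates near the two curves extend to an area-preserving diffeomorphism onto $M$. In these coordinates $H_*$ generates a shear on two bands $\T\times J_1$ and $\T\times J_2$, with separated nonzero speeds.

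Inequalities \eqref{avg} and \eqref{grad}, the latter with $\A=M$, involve $g=H-H_*$ only through $\int_{J_1\cup J_2}e$, and they do not use the normalization of $g$. Since $\max_x|g|\le\int_\T(|g|+|\partial_xH|)\rmd x$, this integral is controlled by the time average of $\|H-H_*\|_{L^1}+\|u\cdot\nabla H_*\|_{L^1}$ on the bands. That is the distance used in \cite[Theorem 2.2]{DEJ}. Both conclusions of that theorem are therefore true, even without its assumption that $u$ is uniformly bounded.

\subsubsection*{Contractible annuli}
Surfaces without a global angle are left open in \cite{DEJ}. On them, the local theorem can fail. Let $u_*$ be any smooth circular flow supported in a disc $B\subset\R^2$, and now let $S_t$ denote its flow. Let $\varphi^s$ be a compactly supported incompressible flow such that $\varphi=\varphi^1$ displaces $\overline B$ from itself.

As in \cite[Remark 2.12]{DEJ}, the velocity of $S_t\circ\varphi^{\pm s(t)}$ differs from $u_*$ by at most $C(1+t)|s'(t)|$. For $P$ large, we can therefore raise $s$ from $0$ to $1$ during $[0,P-1]$ while keeping this difference below $\ve$. Write $S=S_P$. One such stage, of duration $P$, gives the map $S\varphi$. A second stage, with the opposite sign, gives $S(\varphi^{-1}S\varphi)$. The factor in parentheses is supported away from $B$. It can be undone during the last unit of time without changing the velocity on $B$, and this leaves $S$. A third stage gives $S(\varphi S\varphi^{-1})\varphi$, which is reduced to $S\varphi$ in the same way. Repeating the last two stages, we obtain an eventually periodic flow. Its gradient is bounded for $t\ge0$, although $|u-u_*|\le\ve$ on $B$ at all times.

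\section{Filamentation in Perfect Fluids}\label{fluids}

\begin{definition}
A function $\theta_0$ has a \emph{bump of area $a$} if there are a closed topological disc $B$ in the interior of $M$ and a connected open set $D\subset B$ with $|D|\ge a$, such that $\inf_D\theta_0>\max_{\partial B}\theta_0$, or such that the same holds for $-\theta_0$.
\end{definition}

A continuous function with a strict interior local extremum has a bump of some positive area.

\begin{corollary}\label{scalar}
Let $V$ be as in Theorem \ref{main}. Suppose that $\sup_t\|u-u_*\|_{L^p(M)}\le\ve$ and that $\nu(a)>(2L+10)\ve^{p/(2p+1)}$. If $\theta_0\in C^1(M)$ has a bump of area $a$, then $\theta(t)=\theta_0\circ\Phi_t^{-1}$ satisfies
\[
\liminf_{t\to\infty}t^{-1}\|\nabla\theta(t)\|_{L^1(M)}>0 .
\]
\end{corollary}

\begin{proof}
Lift $B$ and $D$ to the cover, and let $\gamma=\inf_D\theta_0-\max_{\partial B}\theta_0>0$. Every vertical line that meets $D_t$ also meets $\partial\Phi_t(B)$. So the variation of $\theta(t)$ along its intersection with $\Phi_t(B)$ is at least $\gamma$. Since $\Phi_t(B)$ projects injectively to $M$, we get $\|\partial_y\theta(t)\|_{L^1(M)}\ge\gamma\wid(D_t)$. Now apply Theorem \ref{main}.
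\end{proof}

\begin{theorem}[Filamentation from a Single Bump]
A smooth solution satisfies $\|\nabla\omega(t)\|_{L^1}\ge ct$, for some $c>0$ and all large $t$, in each of the following cases.
\begin{enumerate}
\item[(i)] It solves the Euler equation on $M$, $\|u_0-(y,0)\|_{C^1}\le\delta$, and the vorticity $\omega_0$ has a bump of area $C\sqrt\delta$. Here $C$ is an absolute constant and $\delta>0$.
\item[(ii)] It solves the Euler equation on $M$, $\omega_0$ has a bump of area $a>0$, and $\|u_0-u_*\|_{H^1}\le\delta(a,V)$. Here $u_*$ is a smooth, strictly monotone shear that is Lyapunov stable in $H^1$.
\item[(iii)] It is a global solution of
\[
\partial_t\omega+u\cdot\nabla\omega=0,\qquad u=\nabla^\perp(-\Delta)^{-\alpha}\omega,\qquad\alpha\ge\tfrac12,
\]
on $(\R/2\pi\mathbb Z)^2$. The datum is odd in $y$, has a bump of area $a>0$ in $\{0<y<\pi\}$, and satisfies $\|\omega_0-\sin y\|_{L^2}\le\delta(a,\alpha)$.
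\end{enumerate}
\end{theorem}

\begin{proof}
In (i), both $\|\omega+1\|_{L^\infty}$ and the circulation along each boundary circle are conserved. Hence $\|u(t)-(y,0)\|_{L^\infty}\le C\delta$ for all $t$, and Corollary \ref{scalar} applies with $p=\infty$ and $\nu(a)=a$.

In (ii), we may assume after a reflection that $V$ is increasing. Then $\nu(a)>0$, and stability lets us apply the corollary with $p=2$.

In (iii), the channel $\{0\le y\le\pi\}$ is invariant, and the shear $\pm(\cos y,0)$ is strictly monotone on it. The state $\sin y$ is Lyapunov stable in $L^2$ among solutions odd in $y$. This is \cite[Lemma 3.9]{DEJ}, which uses only the conservation laws. Since $\|u-u_*\|_{L^2}\le\|\omega-\sin y\|_{L^2}$, we conclude as in (ii), after rescaling the coordinates.
\end{proof}

In particular, let $w$ be any smooth divergence-free field, tangent to $\partial M$, whose vorticity has a strict interior local extremum. Then the Euler solution with datum $(y,0)+\delta w$ filaments for all sufficiently small $\delta>0$.

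\end{document}
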